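\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Collision Properties under Changes of Time on Bounded-Degree Graphs: the Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how much the clock of a random walk on a bounded-degree graph can be changed without affecting its collision property. Let the jump rates be bounded above and below. If the expected time needed for $n$ jumps is $an+O(n/\sqrt{\log n})$, uniformly in the starting vertex, then the walk has the infinite collision property exactly when the discrete-time walk does. This extends a theorem of Astoquillca for constant rates. The error term is optimal: multiplied by any function tending to infinity, it allows both implications to fail. We also show that both implications can fail for the variable-speed walk, on planar graphs of maximum degree three, whereas on bounded-degree trees they hold for all rates bounded above and below. The main estimate is an approximate log-convexity in time of the heat kernel.
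\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be an infinite connected graph of bounded degree, and let $(S_n)_{n\ge0}$ be the discrete-time simple random walk on $G$. Call $q:V\to(0,\infty)$ \emph{admissible} if $0<\inf q\le\sup q<\infty$. Given such a function and rate-one exponential variables $(\xi_j)_{j\ge0}$, independent of each other and of $S$, put
\begin{equation}\label{def_clock}
T^q_n:=\sum_{j<n}\frac{\xi_j}{q(S_j)},\qquad X_t:=S_n\quad\text{for }T^q_n\le t<T^q_{n+1}.
\end{equation}
We call $X$ the \emph{$q$-walk}. The choice $q\equiv1$ gives the constant-speed walk and $q=\deg$ the variable-speed walk. A walk has the \emph{infinite collision property} if two independent copies with a common starting vertex almost surely meet at arbitrarily large times. It has the \emph{finite collision property} if almost surely they do not. For each of the walks above exactly one of these alternatives holds, and we call it the \emph{collision type} of the walk.

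Krishnapur and Peres~\cite{KP} discovered that a recurrent graph can have the finite collision property. Criteria for the infinite collision property were later given in~\cite{BPS,HuP}. Some results in the area are proved in discrete time, such as those on combs in~\cite{BPS,DNNS}, while others use the variable-speed walk, as in~\cite{CSW}. One would therefore like to know when the choice of clock is immaterial.

For quasi-transitive graphs, discrete time and constant speed were compared by Chen, Wei and Zhang~\cite{CWZ} and by Montgomery~\cite{Mon}, who also showed that the two can disagree when the degrees are unbounded. The strongest general result we know is due to Astoquillca~\cite{Ast}. Answering a question from~\cite{AM}, he proved that the discrete-time and constant-speed walks have the same collision type on every bounded-degree graph. His proof needs $q$ to be constant. Nonconstant rates, and the variable-speed walk in particular, are left open in~\cite[Section~4]{Ast} whenever the pair of walks is transient.

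Our main result allows the rates to vary.

\begin{theorem}\label{thm:main}
Let $G$ be an infinite connected graph of bounded degree, and let $q,q'$ be admissible. Suppose that, for some $a>0$,
\begin{equation}\label{cond_clock}
\sup_{x\in V}\big|\E_xT^q_n-a\,\E_xT^{q'}_n\big|=O\Big(\frac{n}{\sqrt{\log n}}\Big).
\end{equation}
Then the $q$-walk and the $q'$-walk have the same collision type. In particular, the $q$-walk has the collision type of the discrete-time walk under either of the following conditions:
\begin{enumerate}
\item $\sup_x|\E_xT_n^q-an|=O(n/\sqrt{\log n})$ for some $a>0$;
\item $|q(x_j)-1|=O(1/\sqrt{\log j})$ for some enumeration $x_1,x_2,\dots$ of $V$.
\end{enumerate}
\end{theorem}

The theorem of~\cite{Ast} is the case $q\equiv1$, in which both errors vanish. We use it to pass from constant speed to discrete time. Neither of the two rates in Theorem~\ref{thm:main} can be improved.

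\begin{theorem}\label{thm:sharp}
Let $\omega:\N\to(0,\infty)$ tend to infinity. There are a planar graph of maximum degree $3$, an enumeration $(x_j)$ of its vertices and an admissible $q$ with
\[
|q(x_j)-1|=O\Big(\frac{\omega(j)}{\sqrt{\log j}}\Big),\qquad
\sup_x|\E_xT^q_n-n|=O\Big(\frac{\omega(n)\,n}{\sqrt{\log n}}\Big),
\]
such that the discrete-time walk has the infinite collision property and the $q$-walk has the finite collision property. The same is true with the two properties interchanged.
\end{theorem}

The last two theorems settle the variable-speed problem, negatively in general and positively on trees.

\begin{theorem}\label{thm:vsrw}
There is a planar graph of maximum degree $3$ on which the discrete-time walk has the infinite collision property and the variable-speed walk has the finite collision property. There is another on which the reverse holds. Moreover, among planar graphs of maximum degree $3$, the collision type of the discrete-time walk is not a bi-Lipschitz invariant.
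\end{theorem}

\begin{theorem}\label{thm:trees}
On an infinite tree of bounded degree, the $q$-walk has the collision type of the discrete-time walk for every admissible $q$.
\end{theorem}

\subsection{Organization of the paper and proof strategies}
As in~\cite{Ast}, we compare the Green kernels of two pair processes on the diagonal. Our comparison carries an additive error, which we handle by decomposing at the last collision instead of using Martin capacities. Last-collision decompositions also underlie~\cite{HuP}.

The binomial estimates of~\cite{Ast} spread a transition probability at time $t$ over a window of length $\sqrt t$. We show that, unless this probability is negligible, it is spread over a window of length $t/\sqrt{\log t}$. A change of clock of that size then has no effect. The bound comes from an inequality for symmetric matrices, Lemma~\ref{lem:convex}, which is a continuous-time counterpart of the near log-convexity inequalities of Sa\u{g}lam~\cite{Sag}. The idea of changing the duration of a bridge while keeping its marginals appears in his proof. The idea of rescaling currents is familiar from the thermodynamic uncertainty relation~\cite{GHPE}.

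In the counterexamples, the walkers travel along different lanes towards a common region. Under one clock all lanes take the same time and the walkers meet. Under the other they arrive too far apart. Each lane is a path with attached trees of geometrically increasing sizes, a device for concentrating hitting times taken from Peres and Sousi~\cite{PS} and Norris, Peres and Zhai~\cite[Section~2.3]{NPZ}. Sensitivity of hitting times to bounded perturbations was exploited for mixing times in~\cite{DP,HeP}.

Section~\ref{s_prelim} reduces Theorem~\ref{thm:main} to a Green-kernel comparison, which is proved in Section~\ref{s_green}. Section~\ref{s_further} treats trees and builds the counterexamples. The estimate for one stage of that construction is proved in Section~\ref{s_block}.

\section{Preliminaries and Markov chain results}\label{s_prelim}
The $q$-walk is reversible with respect to its \emph{speed measure} $m:=\deg/q$. We write $Q$ for its generator, $P_t(x,y)$ for its transition probabilities and $h_t(x,y):=P_t(x,y)/m(y)$ for its symmetric heat kernel. Two independent copies are denoted by $X$ and $Y$. The Green kernel of $(X,Y)$ between the diagonal states $(x,x)$ and $(y,y)$ is
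\[
K(x,y):=\int_0^\infty P_t(x,y)^2\dd t .
\]
Primed symbols refer to the $q'$-walk. The positive constants $c,C$ may change from line to line. Until the end of Section~\ref{s_green} they may depend on $G$, $q$ and $q'$, but not on vertices or times.

\subsection{0--1 law and discrete time}
We use the following results of~\cite[Theorem~1.1, Proposition~2.1 and Remark~2.2]{Ast}. The discrete-time 0--1 law goes back to~\cite{BPS}.

\begin{proposition}\label{prop:known}
Let $G$ be an infinite connected graph of bounded degree.
\begin{enumerate}
\item For the discrete-time walk, and for each $q$-walk with $q$ admissible, the probability of infinitely many collisions is $0$ or $1$ and is the same for all common starting vertices.
\item The discrete-time and constant-speed walks have the same collision type.
\end{enumerate}
\end{proposition}

In~\cite{Ast}, a continuous-time collision is a jump of $(X,Y)$ onto the diagonal. The pair does not explode and each of its holding times is finite. So, almost surely, there are infinitely many such jumps if and only if $\{t:X_t=Y_t\}$ is unbounded.

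\subsection{Last collisions}

\begin{lemma}\label{lem:transfer}
Let $q,q'$ be admissible. Suppose that for every $\varepsilon>0$ there are $C_\varepsilon<\infty$ and a nonnegative kernel $Z$ with $\sup_x\sum_yZ(x,y)\le\varepsilon$ such that, pointwise on $V\times V$,
\begin{equation}\label{ineq_green}
K\le C_\varepsilon K'+Z\qquad\text{and}\qquad K'\le C_\varepsilon K+Z .
\end{equation}
Then the $q$-walk and the $q'$-walk have the same collision type.
\end{lemma}

\begin{proof}
By symmetry, it suffices to transfer the finite collision property from $q$ to $q'$. Assume that the $q$-walk has it. Let $r(y)$ be the probability that the jump chain of $(X,Y)$, started from $(y,y)$, never returns to the diagonal, and put $\chi(y):=2q(y)r(y)$. Started from $(x,x)$, this chain visits $(y,y)$ on average $2q(y)K(x,y)$ times, and almost surely it has a last visit to the diagonal. Summing over the time and place of that visit gives
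\[
(K\chi)(x):=\sum_yK(x,y)\chi(y)=1,\qquad x\in V.
\]
Take $\varepsilon=1/(4\sup q)$, so that $Z\chi\le1/2$. Then~\eqref{ineq_green} yields
\[
(2C_\varepsilon)^{-1}\le K'\chi\le C_\varepsilon+1/2 .
\]
Start two $q'$-walks from $x$. The strong Markov property at their first meeting at or after time $t$ gives
\[
\frac{1}{2C_\varepsilon}\,\Pp\big(X'_s=Y'_s\text{ for some }s\ge t\big)\le\E\int_t^\infty\ind\{X'_s=Y'_s\}\,\chi(X'_s)\dd s .
\]
At $t=0$ the right-hand side equals $(K'\chi)(x)<\infty$, so it tends to $0$ as $t\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The comparison that we need is the following.

\begin{lemma}\label{lem:green}
If $q,q'$ are admissible and satisfy~\eqref{cond_clock} with $a=1$, then the hypothesis of Lemma~\ref{lem:transfer} holds.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $q'$ by $q'/a$ does not alter its collision type and reduces~\eqref{cond_clock} to the case $a=1$. The first assertion therefore follows from Lemmas~\ref{lem:green} and~\ref{lem:transfer}. Taking $q'\equiv1$ and using Proposition~\ref{prop:known} gives the assertion under condition~1.

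For condition~2, recall that $\sup_{x,y}\Pp_x(S_l=y)\le C/\sqrt{l+1}$ on any infinite connected graph of bounded degree~\cite[Section~14]{Woe}. Among the first $n$ steps, the expected number spent in $\{x_j:j\le n^{1/4}\}$ is thus at most $Cn^{3/4}$. Since $\E_xT^q_n=\sum_{l<n}\E_x[1/q(S_l)]$, we get
\begin{equation}\label{ineq_enum}
\sup_x|\E_xT^q_n-n|\le Cn^{3/4}+Cn\sup_{j>n^{1/4}}|q(x_j)-1| .
\end{equation}
Hence condition~2 implies condition~1.
\end{proof}

\section{Proof of Lemma~\ref{lem:green}}\label{s_green}
Put $w(t):=t/\sqrt{\log t}$. We rely on two estimates. The first shows that a transition probability which is not too small cannot have a peak narrower than $w(t)$.

\begin{lemma}\label{lem:window}
Let $q$ be admissible. If $t\ge e^4$ and $P_t(x,y)\ge t^{-2}$, then
\[
P_t(x,y)\le\frac{C}{w(t)}\int_{|s-t|\le2w(t)}P_s(x,y)\dd s .
\]
\end{lemma}

For the second, construct the $q$-walk and the $q'$-walk from the same $S$ and $\xi$ in~\eqref{def_clock}. Let $\vartheta$ be the piecewise linear function with $\vartheta(T^q_n)=T^{q'}_n$ for all $n$. Then $X_s=X'_{\vartheta(s)}$, and the slope of $\vartheta$ lies between two positive constants.

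\begin{lemma}\label{lem:clock}
If~\eqref{cond_clock} holds with $a=1$, there is $C_0$ such that, for all large $t$,
\[
\sup_x\Pp_x\Big(\sup_{s\le2t}|\vartheta(s)-s|>C_0w(t)\Big)\le Ct^{-3}.
\]
\end{lemma}

We prove both lemmas below, after deducing the comparison from them.

\begin{proof}[Proof of Lemma~\ref{lem:green}]
Put $C_1:=C_0+2$. Let $t$ be large and suppose that $P_t(x,y)\ge t^{-2}$. Apply Lemma~\ref{lem:window}, and substitute $r=\vartheta(s)$ outside the exceptional event of Lemma~\ref{lem:clock}. This gives
\[
P_t(x,y)\le\frac{C}{w(t)}\int_{|r-t|\le C_1w(t)}P'_r(x,y)\dd r+Ct^{-3}.
\]
Choose $t_0\ge2/\varepsilon$ so large that, for $t\ge t_0$, this bound applies, its last term is at most $t^{-2}/2$, and $C_1w(t)\le t/2$. We absorb the last term into the left-hand side and use the Cauchy--Schwarz inequality. Adding a term for the case $P_t(x,y)<t^{-2}$, we obtain for all $x,y$ and $t\ge t_0$
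\begin{equation}\label{ineq_large}
P_t(x,y)^2\le\frac{C}{w(t)}\int_{|r-t|\le C_1w(t)}P'_r(x,y)^2\dd r+t^{-2}P_t(x,y).
\end{equation}
For fixed $r$, any $t\ge t_0$ with $|r-t|\le C_1w(t)$ lies in $[2r/3,2r]$. For these $t$, $w(t)$ is comparable to $w(r)$, and they form a set of measure at most $Cw(r)$. By Tonelli's theorem, the first term in~\eqref{ineq_large} thus has integral at most $CK'(x,y)$ over $t\ge t_0$.

For $t\le t_0$, let $\kappa:=\sup(q/q')$ and $\kappa_1:=\kappa\sup q'$. Entrywise, $Q\le\kappa Q'+\kappa_1I$. Adding a large multiple of $I$ to both sides and expanding the exponentials shows that $P_t(x,y)\le e^{\kappa_1t}P'_{\kappa t}(x,y)$. Hence $\int_0^{t_0}P_t(x,y)^2\dd t\le\kappa^{-1}e^{2\kappa_1t_0}K'(x,y)$.

The hypothesis is symmetric in $q$ and $q'$. After increasing $t_0$ if necessary, both inequalities in~\eqref{ineq_green} therefore hold with
\[
Z(x,y):=\int_{t_0}^\infty t^{-2}\big(P_t(x,y)+P'_t(x,y)\big)\dd t,
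\]
whose row sums equal $2/t_0\le\varepsilon$.
\end{proof}

\subsection{Heat kernel estimates}

\begin{lemma}\label{lem:convex}
Let $H$ be a finite real symmetric matrix with nonnegative off-diagonal entries. Let $a,b$ be nonnegative vectors of Euclidean norm $1$, and put $f(t):=\langle a,e^{tH}b\rangle$. Then
\begin{equation}\label{ineq_convex}
f(\lambda t)\,f(t/\lambda)\ge f(t)^{\lambda+1/\lambda},\qquad t,\lambda>0 .
\end{equation}
\end{lemma}

\begin{proof}
We start with a scalar inequality. For $\phi\in\R$, define
\[
I_\lambda(\phi):=\max_{\psi\in\R}\big[\psi\sinh\phi-\lambda(\cosh\psi-1)\big].
\]
The maximizer solves $\lambda\sinh\psi=\sinh\phi$. We claim that
\begin{equation}\label{ineq_scalar}
I_\lambda(\phi)+I_{1/\lambda}(\phi)\le(\lambda+1/\lambda)\,I_1(\phi).
\end{equation}
Write $j=\sinh\phi$, $\lambda=e^r$ and $F(r)=I_\lambda(\phi)$, and let $\psi$ be the maximizer. Then
\[
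F=j\psi+\lambda-\sqrt{\lambda^2+j^2},\qquad F'=\lambda-\sqrt{\lambda^2+j^2},\qquad F''=\lambda-\frac{\lambda^2}{\sqrt{\lambda^2+j^2}} .
\]
So $F-F''=j(\psi-\tanh\psi)\ge0$. The even function $\bar F(r):=F(r)+F(-r)$ then satisfies, for $r\ge0$,
\[
\bar F(r)=\bar F(0)\cosh r+\int_0^r\sinh(r-s)\,(\bar F''-\bar F)(s)\dd s\le\bar F(0)\cosh r ,
\]
which is~\eqref{ineq_scalar}.

By continuity, we may assume that $a$ and $b$ are strictly positive. Fix $t$ and let $u_s:=e^{sH}a$ for $s\ge0$. For $0\le s\le t$, let $v_s:=e^{(t-s)H}b$ and $\pi_s:=u_sv_s/f(t)$, with operations taken coordinatewise. Each $\pi_s$ is a strictly positive probability vector. For distinct indices $y,z$, set
\[
\kappa_s(y,z):=H(y,z)\sqrt{\pi_s(y)\pi_s(z)},\qquad
\phi_s(y,z):=\frac12\log\frac{u_s(z)v_s(y)}{u_s(y)v_s(z)} .
\]
Thus $\kappa_s$ is symmetric and nonnegative, $\phi_s$ is antisymmetric, and differentiation gives
\[
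\dot\pi_s(y)=2\sum_{z\ne y}\kappa_s(y,z)\sinh\phi_s(y,z).
\]
Now fix $\lambda>0$, and put $\eta_s:=\log(u_{\lambda s}/\sqrt{\pi_s})$ and $\psi_s(y,z):=\eta_s(z)-\eta_s(y)$. Summing over ordered pairs, and using $\sum_y\dot\pi_s(y)=0$ in the second line, we have
\begin{align*}
\langle\dot\pi_s,\eta_s\rangle&=-\sum_{y\ne z}\kappa_s\,\psi_s\sinh\phi_s,\\
\langle\pi_s,\dot\eta_s\rangle&=\lambda\Big\langle\pi_s,\frac{Hu_{\lambda s}}{u_{\lambda s}}\Big\rangle
=\lambda\langle\sqrt{\pi_s},H\sqrt{\pi_s}\rangle+\lambda\sum_{y\ne z}\kappa_s(\cosh\psi_s-1).
\end{align*}
Consequently,
\begin{equation}\label{ineq_derivative}
\frac{\mathrm d}{\mathrm ds}\langle\pi_s,\eta_s\rangle\ge\lambda\langle\sqrt{\pi_s},H\sqrt{\pi_s}\rangle-\sum_{y\ne z}\kappa_sI_\lambda(\phi_s).
\end{equation}
Also, by Jensen's inequality,
\begin{equation}\label{ineq_jensen}
\log f(\lambda t)\ge\Big\langle\pi_t,\log\frac{u_{\lambda t}\,b}{\pi_t}\Big\rangle=\langle\pi_t,\eta_t\rangle+\Big\langle\pi_t,\log\frac b{\sqrt{\pi_t}}\Big\rangle .
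\end{equation}
When $\lambda=1$, both~\eqref{ineq_derivative} and~\eqref{ineq_jensen} are equalities, because then $\psi_s=\phi_s$ and $u_tb/\pi_t$ is constant. Integrating~\eqref{ineq_derivative}, we find that
\begin{equation}\label{ineq_variational}
-\log f(\lambda t)\le B+\lambda D+\int_0^t\sum_{y\ne z}\kappa_sI_\lambda(\phi_s)\dd s,\qquad\text{with equality at }\lambda=1,
\end{equation}
where
\[
B:=-\frac12\Big\langle\pi_0,\log\frac{a^2}{\pi_0}\Big\rangle-\frac12\Big\langle\pi_t,\log\frac{b^2}{\pi_t}\Big\rangle,\qquad
D:=-\int_0^t\langle\sqrt{\pi_s},H\sqrt{\pi_s}\rangle\dd s .
\]
None of $B$, $D$, $\kappa_s$, $\phi_s$ depends on $\lambda$. Since $a$ and $b$ are unit vectors, Jensen's inequality gives $B\ge0$, so $2B\le(\lambda+1/\lambda)B$. Adding~\eqref{ineq_variational} for $\lambda$ and $1/\lambda$ and using~\eqref{ineq_scalar} proves~\eqref{ineq_convex}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
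The matrix $H=m^{1/2}Qm^{-1/2}$ is symmetric. Apply Lemma~\ref{lem:convex} to its restriction to a finite set $\Lambda\ni x,y$, with $a=\ind_x$ and $b=\ind_y$, and let $\Lambda\uparrow V$. This proves~\eqref{ineq_convex} for $f(s):=\sqrt{m(x)/m(y)}\,P_s(x,y)$.

By assumption, $f(t)\ge ct^{-2}$ with $c\le1$. Let $\delta:=1/\sqrt{\log t}\le1/2$. For $0\le r\le\delta$ we have $2\cosh r-2\le2/\log t$, and so
\[
f(te^r)f(te^{-r})\ge f(t)^2\,(ct^{-2})^{2/\log t}\ge ce^{-4}f(t)^2 .
\]
Therefore $f(t)\le C\big(f(te^r)+f(te^{-r})\big)$. Average over $r\in[0,\delta]$ and substitute $s=te^{\pm r}$. Since $|te^{\pm r}-t|\le2\delta t=2w(t)$, the lemma follows.
\end{proof}

\subsection{Clock estimates}

\begin{proof}[Proof of Lemma~\ref{lem:clock}]
Let $b:=\lceil(4t\sup q)^{1/2}\rceil$ and $n:=b^2$. The event $\{T^q_n<2t\}$ implies $\sum_{j<n}\xi_j<n/2$, so it has probability at most $e^{-cn}$. On its complement,
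\[
\sup_{s\le2t}|\vartheta(s)-s|\le\max_{l\le n}\Big|\sum_{j<l}\xi_j\,d(S_j)\Big|,\qquad d:=\frac1{q'}-\frac1q .
\]
Split $\{0,\dots,n-1\}$ into $b$ consecutive blocks of length $b$. Let $D_i$ and $D_i^*$ be the sums of $\xi_jd(S_j)$ and of $\xi_j|d(S_j)|$ over the $i$th block. Let $\bar D_i$ be the conditional expectation of $D_i$ given the past at the start of that block. By the Markov property and~\eqref{cond_clock},
\[
\sum_i|\bar D_i|\le Cb^2/\sqrt{\log b}\le Cw(t).
\]
In the $L^{16}$ norm we have $\|D^*_i\|\le Cb$. Burkholder's inequality for the martingale differences $D_i-\bar D_i$ then gives
\[
\Big\|\max_l\Big|\sum_{i\le l}(D_i-\bar D_i)\Big|+\max_iD_i^*\Big\|\le Cb^{3/2}+Cb^{1+1/16}\le Ct^{3/4}.
\]
The variable inside the norm exceeds $w(t)$ with probability at most $C(t^{3/4}/w(t))^{16}\le Ct^{-3}$. All these bounds are uniform in the starting vertex.
\end{proof}

\section{Further time parametrizations}\label{s_further}

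\subsection{Trees}
On a tree, the comparison holds without an error term because of the following monotonicity. It is similar in spirit to Birnbaum's theorem on the peakedness of sums~\cite{Bir}. We write $h^m$ for the heat kernel with speed measure $m$.

\begin{lemma}\label{lem:tree}
Let $G$ be an infinite tree of bounded degree. For all $x,y\in V$, the quantity $\int_0^\infty h^m_t(x,y)^2\dd t$ is a nonincreasing function of $m$ for the pointwise order.
\end{lemma}

\begin{proof}
By monotone convergence, it suffices to treat the walk killed on leaving a finite subtree $\Lambda\ni x,y$. Let $h^\Lambda$ be its heat kernel and $J(m):=\int_0^\infty h^\Lambda_t(x,y)^2\dd t$. Let $\mathcal L$ be the positive definite matrix on $\Lambda$ with diagonal entries $\deg(z)$ and entries $-1$ on edges. The Laplace transform of $h^\Lambda$ is $(\mathcal L+\lambda m)^{-1}$. The only self-avoiding path from $x$ to $y$ is the geodesic $\gamma$, so Cramer's rule gives
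\begin{equation}\label{eq_cramer}
\hat h(\lambda):=\int_0^\infty e^{-\lambda t}h^\Lambda_t(x,y)\dd t=\frac{\det\big((\mathcal L+\lambda m)|_{\Lambda\setminus\gamma}\big)}{\det(\mathcal L+\lambda m)},\qquad\operatorname{Re}\lambda\ge0 .
\end{equation}

Consider $\Gamma(s):=\int_0^\infty h^\Lambda_t(x,y)h^\Lambda_{t+|s|}(x,y)\dd t$, whose Fourier transform is $|\hat h(i\theta)|^2$. We first show that $\Gamma$ is nonincreasing on $(0,\infty)$. Let $\alpha_1\le\dots\le\alpha_n$ be the eigenvalues of $m^{-1/2}\mathcal Lm^{-1/2}$, and let $\beta_1\le\dots\le\beta_{n'}$ be those of its restriction to $\Lambda\setminus\gamma$. By interlacing, $0<\alpha_j\le\beta_j$ for $j\le n'$. Put $\beta_j:=\infty$ for $j>n'$. Then~\eqref{eq_cramer} yields
\[
\frac{|\hat h(i\theta)|^2}{\hat h(0)^2}=\prod_{j=1}^n\frac{1+\theta^2/\beta_j^2}{1+\theta^2/\alpha_j^2}
=\prod_{j=1}^n\bigg[\frac{\alpha_j^2}{\beta_j^2}+\Big(1-\frac{\alpha_j^2}{\beta_j^2}\Big)\frac1{1+\theta^2/\alpha_j^2}\bigg].
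\]
Each factor is the characteristic function of a mixture of an atom at $0$ and a two-sided exponential law. Such a law is symmetric and unimodal. By Wintner's theorem~\cite{Win}, convolutions of symmetric unimodal laws are symmetric and unimodal. Hence $\Gamma'\le0$ on $(0,\infty)$.

Next, fix $z\in\Lambda$. Logarithmic differentiation of~\eqref{eq_cramer} gives
\[
\frac{\partial\hat h(\lambda)}{\partial m(z)}=-\lambda\,\hat b(\lambda)\,\hat h(\lambda),\qquad b(t):=h^\Lambda_t(z,z)-h^{\Lambda\setminus\gamma}_t(z,z)\ge0 .
\]
Here $\hat b$ is the Laplace transform of $b$, and the second term of $b$ is zero if $z\in\gamma$. Both $\hat h(i\theta)$ and $\hat b(i\theta)$ are $O(1/(1+|\theta|))$, locally uniformly in $m$. We may thus differentiate the identity $J(m)=\frac1{2\pi}\int_\R|\hat h(i\theta)|^2\dd\theta$ under the integral. By Plancherel's theorem,
\[
\frac{\partial J}{\partial m(z)}=\frac1\pi\operatorname{Re}\int_\R(-i\theta)\,|\hat h(i\theta)|^2\,\hat b(i\theta)\dd\theta=2\int_0^\infty\Gamma'(s)\,b(s)\dd s\le0 .\qedhere
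\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Let $q'\equiv1$, and choose $\kappa$ with $m/\kappa\le m'\le\kappa m$. Since $h^{\kappa m}_t=\kappa^{-1}h^m_{t/\kappa}$, multiplying the speed measure by $\kappa$ divides the integral in Lemma~\ref{lem:tree} by $\kappa$. That lemma therefore gives $\kappa^{-3}K\le K'\le\kappa^3K$. Now apply Lemma~\ref{lem:transfer} with $Z=0$, and then Proposition~\ref{prop:known}.
\end{proof}

\subsection{One stage of the counterexamples}\label{ss_stage}
A \emph{seed} is a finite connected graph $F$ of maximum degree at most $3$ with two distinct marked vertices $\rho$ and $o$, where $o$ has degree $1$. Let $F^\infty$ be the graph obtained by making $o$ the root of an infinite binary tree. For a large integer $k$, set
\begin{gather*}
N:=2^k,\quad\ell:=N^{11},\quad M:=N^{12},\quad L:=N^{16},\quad\tau:=N^{45},\quad W:=\sqrt k\,\tau,\\
R_j:=2^{-j}N^{15},\qquad v_j:=\tau/R_j\qquad(1\le j\le k).
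\end{gather*}

For a large integer $v$ and an integer $0\le s\le v/7$, we define a graph $U(v,s)$ on $\{1,\dots,v\}$. Start with the tree in which $u\ge2$ has parent $\lfloor u/2\rfloor$. It has at least $v/4-2$ pairs of sibling leaves, and we join $s$ of these pairs by an edge. To \emph{attach} $U(v,s)$ to a vertex means to join its root $1$ to that vertex by an edge. The attached copy has $v$ vertices, their degrees add up to $2(v+s)-1$, and they lie within distance $\log_2v$ of its root.

We extend $F$ to a seed $F(k)$, with marked vertices $\rho$ and $o'$, by adding the following pieces.
\begin{enumerate}
\item The \emph{splitting tree} is a complete binary tree rooted at $o$, with $M$ leaves.
\item For $1\le i\le M$, \emph{lane $i$} is a path of length $\ell+L+\ell$ starting at the $i$th leaf. Let $y_i$ and $z_i$ be its vertices at distance $\ell$ from its start and from its end, respectively.
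\item The \emph{merging tree} is a second complete binary tree with $M$ leaves. Its $i$th leaf is the end of lane $i$, and its root is called $c_0$.
\item The \emph{exit path} is $c_0,c_1,\dots,c_N=:o'$. To $c_1$ we attach the \emph{reservoir} $U_0$, a copy of $U(\lceil W/N\rceil,0)$.
\item For $1\le j\le k$, let $a_{ij}$ be the vertex between $y_i$ and $z_i$ at distance $R_j$ from $z_i$. To it we attach a \emph{trap} $U_{ij}$, which is a copy of some $U(v,s)$ with $v\le3v_j$.
\end{enumerate}
The infinite binary tree rooted at $o'$ in $F(k)^\infty$ is called the \emph{final tree}.

Fix a speed measure on $F^\infty$ with values in $[1/2,6]$. For each large $k$, let $m$ be a speed measure on $F(k)^\infty$, also with values in $[1/2,6]$, that agrees with the fixed one on $F$ and on the splitting tree minus its leaves. Assume that
\begin{equation}\label{cond_traps}
\big|m(U_{ij})-v_j(\alpha+\beta i/M)\big|\le2\qquad\text{for all }i,j,
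\end{equation}
where $\alpha\in\{1,2\}$ and $\beta=\beta(k)\in[-1/8,2]$. Let $p_k(t)$ be the probability that two independent walks on $F(k)^\infty$, with speed measure $m$ and started from $\rho$, meet at some time $s\ge t$.

\begin{proposition}\label{prop:block}
There is an absolute constant $p>0$ such that, for every seed $F$:
\begin{enumerate}
\item if $\beta=0$, then $\liminf_{k\to\infty}p_k(t)\ge p$ for every $t$;
\item if $|\beta|\sqrt k\to\infty$, then $\lim_{t\to\infty}\limsup_{k\to\infty}p_k(t)=0$.
\end{enumerate}
\end{proposition}

The proof is in Section~\ref{s_block}.

\subsection{Proofs of Theorems~\ref{thm:sharp} and~\ref{thm:vsrw}}
We may assume that $\omega$ is nondecreasing and that $\omega(n)/\sqrt{\log n}$ is nonincreasing with limit $0$. Indeed, for $n\ge2$ we can replace $\omega$ by the smaller function
\[
n\mapsto\inf_{j\ge2}\ \min\{\omega(j),(\log j)^{1/4}\}\cdot\max\big\{1,\sqrt{\log n/\log j}\big\},
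\]
which has these properties and still tends to infinity. For Theorem~\ref{thm:vsrw}, fix any such $\omega$. Put
\[
\delta:=\frac{\omega(N^{45})}{\sqrt{\log N^{45}}},\qquad\gamma_i:=1+\frac{\delta i}M,\qquad s_{ij}:=\frac{i\,v_j}{8M}\in\N .
\]
Then $\delta\to0$ and $\delta\sqrt k\to\infty$ as $k\to\infty$.

The table lists four choices of traps, each with two rate functions. In rows C and D, the second rate function equals $1$ outside the traps. For large $k$, condition~\eqref{cond_traps} holds in all eight cases, with the stated values of $(\alpha,\beta)$. This follows from the count of vertices and degrees in $U(v,s)$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|c|l|c}
&$U_{ij}$&$(\alpha,\beta)$ for $q\equiv1$&second rate function&its $(\alpha,\beta)$\\\hline
A&$U(v_j-s_{ij},s_{ij})$&$(2,0)$&$q=\deg$&$(1,-1/8)$\\
B&$U(v_j,s_{ij})$&$(2,1/4)$&$q=\deg$&$(1,0)$\\
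C&$U(v_j,0)$&$(2,0)$&$q=1/\gamma_i$ on $U_{ij}$&$(2,2\delta)$\\
D&$U(\lceil\gamma_iv_j\rceil,0)$&$(2,2\delta)$&$q=\gamma_i$ on $U_{ij}$&$(2,0)$
\end{tabular}
\end{center}
Call a case \emph{synchronized} if $\beta=0$. In the other cases $|\beta|\sqrt k\to\infty$.

In each row, let $F_0$ be a single edge, $F_{\nu+1}:=F_\nu(k_\nu)$ and $G:=\bigcup_\nu F_\nu$. This graph is planar and has maximum degree $3$. We choose the integers $k_\nu$, together with times $t_\nu$, inductively and for all eight cases at once. Given $F_\nu$, choose $t_\nu\ge\nu$, larger than the previous times, such that:
\begin{itemize}
\item in the unsynchronized cases, $\limsup_kp_k(t_\nu)<2^{-\nu}$ for the seed $F_\nu$;
\item in the synchronized cases, if $\nu\ge1$, two walks on $F_\nu^\infty$ meet during $[t_{\nu-1},t_\nu]$ with probability at least $p/3$.
\end{itemize}
Then choose $k_\nu$ so large that:
\begin{itemize}
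\item $p_{k_\nu}(t_\nu)\le2^{-\nu}$ in the unsynchronized cases, and $p_{k_\nu}(t_\nu)\ge p/2$ in the synchronized ones;
\item a walk with rates at most $3$ makes $k_\nu$ or more jumps by time $t_\nu$ with probability at most $2^{-\nu}$;
\item $|F_{\nu+1}|\le2^{45k_\nu}$.
\end{itemize}
Proposition~\ref{prop:block} makes these choices possible, and the bound $p/2$ allows the choice of $t_{\nu+1}$ at the next step. The last requirement can be met because a stage adds $O(\sqrt k\,N^{44})$ vertices.

The graphs $G$ and $F_{\nu+1}^\infty$, with their rates, agree within distance $k_{\nu+1}$ of $\rho$. Pairs of walks on the two graphs can therefore be coupled up to time $t_{\nu+1}$, with failure probability at most $2^{-\nu}$. In an unsynchronized case, the walks on $G$ meet during $[t_\nu,t_{\nu+1}]$ with probability at most $2^{1-\nu}$, so the Borel--Cantelli lemma gives the finite collision property. In a synchronized case this probability is at least $p/3-2^{-\nu}$. The walks then meet at arbitrarily large times with probability at least $p/3$, and the 0--1 law gives the infinite collision property. By Proposition~\ref{prop:known}, the conclusions for $q\equiv1$ also hold in discrete time.

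\begin{proof}[Proof of Theorem~\ref{thm:vsrw}]
Rows A and B give the first two assertions. The graphs of rows B and C have the same vertex set and different discrete-time collision types. The former arises from the latter by joining some vertices at distance $2$, so their metrics differ by a factor of at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Use rows C and D, and enumerate the vertices stage by stage. Suppose that $x_j$ lies in a trap added at a stage with parameter $k$. Then $j\le N^{45}$, and so $|q(x_j)-1|\le\delta\le\omega(j)/\sqrt{\log j}$. At all other vertices $q=1$. The bound on $\E_xT^q_n$ now follows from~\eqref{ineq_enum} and the two monotonicity properties of $\omega$.
\end{proof}

\section{Proof of Proposition~\ref{prop:block}}\label{s_block}
We work on $F(k)^\infty$, with $k$ large depending on $F$. Constants are absolute, except in the last part of Section~\ref{ss_unsync}, where they may depend on $F$.

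We use standard facts on electrical networks~\cite[Chapter~2]{LP}. The graph is transient. Its Green function $g(u,v):=\int_0^\infty h_t(u,v)\dd t$ is the voltage at $v$ when a unit current flows from $u$ to infinity, and it does not depend on $m$. The walk from $u$ hits $v$ with probability $g(u,v)/g(v,v)$. The total time $\Theta_U$ spent in a set $U$ satisfies
\begin{equation}\label{eq_kac}
\E_u\Theta_U=\sum_{v\in U}g(u,v)m(v),\qquad\E_u\Theta_U^2=2\sum_{v,v'\in U}g(u,v)m(v)\,g(v,v')m(v').
\end{equation}
The same formulas hold for a killed walk and its Green function.

Call the graph without the new traps and the new reservoir the \emph{skeleton}. Since each of these pieces hangs from a single edge, removing them changes neither voltages nor hitting probabilities on the skeleton. The automorphisms of the skeleton that fix $F$ act transitively on each level beyond $o$. The infinite binary tree has resistance $1$ from its root to infinity. Let $\mathcal R:=R_{\rm eff}(\rho,o)+1$, with the resistance computed in $F$. Adding the resistances of successive levels gives
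\begin{equation}\label{ineq_g1}
g(\rho,\rho)\le\mathcal R+2L/M\le3L/M .
\end{equation}
Bounding resistances above by distances, and below by wiring the two ends of a lane to infinity, we also get
\begin{equation}\label{ineq_g2}
\sup_vg(v,v)\le3L,\qquad g(y_i,y_i),\,g(z_i,z_i)\ge\ell/2 .
\end{equation}
Finally, $c_1$ is a cut vertex at resistance $N$ from infinity, so
\begin{equation}\label{ineq_g3}
g(\rho,v)=N\quad\text{and}\quad g(v,v)\le2N\qquad\text{for }v\in U_0 .
\end{equation}

We divide the vertices into three regions.
\begin{itemize}
\item $\mathcal B$ consists of $F$, the splitting tree, and each lane up to and including $y_i$.
\item $\mathcal C$ consists of each lane from $z_i$ on, the merging tree, the exit path, the reservoir, and the final tree down to depth $k$.
\item $\mathcal D$ is the rest: the middle parts of the lanes, their traps, and the final tree below depth $k$.
\end{itemize}

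\subsection{Arrival times}
Start a walk from $\rho$. Let $\sigma_0$ be its hitting time of $\{a_{i1}:1\le i\le M\}$, and let $I$ be the lane in which this happens. By symmetry, $I$ is uniform on $\{1,\dots,M\}$. Put $\mu_i:=k\tau(\alpha+\beta i/M)$, and let $\Theta$ be the total time spent in $U_0$. By~\eqref{eq_kac} and~\eqref{ineq_g3},
\begin{equation}\label{ineq_theta}
W/2\le\E\Theta\le12W,\qquad\E\Theta^2\le4(\E\Theta)^2 .
\end{equation}

\begin{lemma}\label{lem:arrival}
For every $\varepsilon>0$ there is $A$, depending only on $\varepsilon$, such that the following holds for large $k$. With probability at least $1-\varepsilon$, all visits to $\mathcal C$ take place during $[\mu_I-AW,\mu_I+AW]$.
\end{lemma}

\begin{proof}
Let $\sigma_1$ be the hitting time of $\mathcal C$, and let $\sigma_2$ be the hitting time of depth $2k$ in the final tree. Each of the following events fails with probability $O(1/N)$.
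\begin{enumerate}
\item After $\sigma_0$, the walk hits $z_I$ before $y_I$. The failure probability is $R_1/L$.
\item After $\sigma_1$, the walk visits no trap $U_{ij}$. Indeed, the resistance from the level of the $z_i$ to infinity is at most $2N$, while the resistance back to the level of the $a_{ik}$ is $R_k/M=N^2$.
\item After $\sigma_2$, the walk does not return to $\mathcal C$. The failure probability is $2^{-k}$.
\item The total time spent in the skeleton, down to depth $2k$ of the final tree, is at most $\tau$. This set has at most $2ML$ vertices, so by~\eqref{ineq_g2} the expected time is at most $36ML^2=36\tau/N$.
\end{enumerate}

Given $I=i$, consider an auxiliary walk on the segment from $y_i$ to $z_i$ together with its traps. It starts from $a_{i1}$, is reflected at $y_i$ and is killed at $z_i$. We couple it with the original walk from time $\sigma_0$ until $y_i$ or $z_i$ is hit. Let $\zeta$ be the total time that it spends in the traps. When the four events occur, all visits of the original walk to $\mathcal C$ lie in
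\begin{equation}\label{eq_interval}
[\zeta,\ \zeta+\Theta+\tau].
\end{equation}

Let $\bar g$ be the Green function of the auxiliary walk. For $v\in U_{ij}$ and $v'\in U_{il}$,
\[
\bar g(a_{i1},v)=R_j,\qquad\bar g(v,v')=R_{\max(j,l)}\ \text{ if }j\ne l,\qquad\bar g(v,v')\le2R_j\ \text{ if }j=l .
\]
Put $\theta_j:=R_jm(U_{ij})$. By~\eqref{cond_traps}, $\theta_j\le5\tau$ and $|\sum_j\theta_j-\mu_i|\le2\sum_jR_j\le\tau$. By~\eqref{eq_kac}, $\E[\zeta\mid I=i]=\sum_j\theta_j$ and
\[
\E[\zeta^2\mid I=i]\le2\sum_j\theta_j\Big(\sum_{l>j}\theta_l+2\theta_j+\sum_{l<j}2^{l-j}\theta_l\Big)\le\Big(\sum_j\theta_j\Big)^2+Ck\tau^2 .
\]
Hence $\E(\zeta-\mu_I)^2\le CW^2$. In view of~\eqref{eq_interval}, the lemma follows from Markov's inequality applied to $(\zeta-\mu_I)^2$ and to $\Theta$.
\end{proof}

\subsection{The synchronized case}
Let $\beta=0$. We compare first moments, as in the Green kernel criterion of~\cite{BPS}. Take $A$ from Lemma~\ref{lem:arrival} with $\varepsilon=1/16$, and let $J:=[\alpha k\tau-AW,\alpha k\tau+AW]$. By~\eqref{ineq_theta} and the Cauchy--Schwarz inequality, the expected time spent in $U_0$ during $J$ is at least
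\[
\E\Theta-(\E\Theta^2/16)^{1/2}\ge\tfrac12\E\Theta\ge W/4 .
\]
A second application of Cauchy--Schwarz bounds the expected time that two walks spend together in $U_0$ during $J$:
\[
\int_J\sum_{v\in U_0}P_t(\rho,v)^2\dd t\ge\frac{(W/4)^2}{|J|\,|U_0|}\ge\frac N{64A}.
\]
On the other hand, two walks started from the same $v\in U_0$ spend together an expected total time of
\[
\int_0^\infty\sum_uP_t(v,u)^2\dd t\le6\int_0^\infty h_{2t}(v,v)\dd t=3g(v,v)\le6N .
\]
By the strong Markov property, the walks from $\rho$ meet in $U_0$ during $J$ with probability at least $p:=1/(384A)$. Since $\min J\to\infty$ as $k\to\infty$, this proves the first part of Proposition~\ref{prop:block}.

\subsection{The unsynchronized case}\label{ss_unsync}
Let $|\beta|\sqrt k\to\infty$. We treat the three regions in turn.

\paragraph{Meetings in $\mathcal C$.}
The lanes $I,I'$ of the two walks are independent and uniform. By Lemma~\ref{lem:arrival}, the probability of a meeting in $\mathcal C$ is at most
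\[
2\varepsilon+\Pp\big(|\mu_I-\mu_{I'}|\le2AW\big)\le2\varepsilon+\frac{4A}{|\beta|\sqrt k}+\frac1M .
\]
As $\varepsilon$ is arbitrary, this probability tends to $0$ as $k\to\infty$.

\paragraph{Meetings in $\mathcal D$.}
To enter the middle part of lane $i$, a walk must hit $y_i$ or $z_i$. By~\eqref{ineq_g1} and~\eqref{ineq_g2}, this has probability at most $12L/(M\ell)=12N^{-7}$. The probability that both walks enter the middle part of a common lane is thus at most $144MN^{-14}=144N^{-2}$.

A meeting below depth $k$ in the final tree requires both walks to visit a common vertex $v$ at depth $k$. There are $N$ such vertices, and each has $g(\rho,v)=1/N$ and $g(v,v)\ge1/3$. So this has probability at most $9/N$.

\paragraph{Meetings in $\mathcal B$.}
All rates are at most $6$, so two walks at the same vertex stay together for a time of mean at least $1/12$. It therefore suffices to prove that
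\begin{equation}\label{eq_goal}
\lim_{t_0\to\infty}\limsup_{k\to\infty}\int_{t_0}^\infty\sum_{v\in\mathcal B}h_t(\rho,v)^2\dd t=0 .
\end{equation}
Let $\varphi(t):=h_t(\rho,\rho)$, which is nonincreasing. Let $\varphi^\infty$ be the corresponding function on $F^\infty$, so that $\int_0^\infty\varphi^\infty=\mathcal R$. We claim that
\begin{equation}\label{ineq_resolvent}
\int_0^\infty e^{-s/t}\varphi(s)\dd s\le\mathcal R+4\min(\sqrt t,L)/M,\qquad t\ge1 .
\end{equation}
For $\sqrt t>L$, this follows from~\eqref{ineq_g1}. For $\sqrt t\le L$, note that the left-hand side is the effective resistance from $\rho$ to a cemetery joined to each vertex $v$ with conductance $m(v)/t$. Put $n:=\lceil\sqrt t\rceil$. Send the unit current flow from $\rho$ to $o$ in $F$, and divide it evenly in the splitting tree. Then let an amount $1/(Mn)$ pass to the cemetery at each of the first $n$ vertices of each lane. This flow has energy at most $\mathcal R+n/M+2t/(Mn)$, so Thomson's principle gives~\eqref{ineq_resolvent}.

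We split the integral in~\eqref{eq_goal} at $t_1:=M^2/k^2$. Taking $t=kt_1$ in~\eqref{ineq_resolvent} gives
\[
\int_0^{t_1}\varphi\le e^{1/k}\big(\mathcal R+4/\sqrt k\big).
\]
For fixed $t_0$, we have $\varphi\to\varphi^\infty$ uniformly on $[0,t_0]$ as $k\to\infty$, because the two graphs and their speed measures agree on growing balls around $\rho$. Also, $\sum_vh_t(\rho,v)^2\le2\varphi(2t)\le2\varphi(t)$. Therefore
\begin{equation}\label{ineq_early}
\limsup_{k\to\infty}\int_{t_0}^{t_1}\sum_vh_t(\rho,v)^2\dd t\le2\Big(\mathcal R-\int_0^{t_0}\varphi^\infty\Big)=2\int_{t_0}^\infty\varphi^\infty,
\end{equation}
which tends to $0$ as $t_0\to\infty$.

For $t\ge t_1$ we have $\min(\sqrt t,L)/M\ge1/k$. Since $\varphi$ is nonincreasing, \eqref{ineq_resolvent} then gives $\varphi(t)\le Ck\min(\sqrt t,L)/(Mt)$. Let $\mathcal E(f):=\sum_{\{u,v\}\in E}(f(u)-f(v))^2$, and recall that $\mathcal E(h_t(\rho,\cdot))=-\varphi'(2t)$. We obtain
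\begin{equation}\label{ineq_late}
\int_{t_1}^\infty\varphi(t)^2\dd t\le\frac{Ck^3}{M^2},\qquad
\int_{t_1}^\infty\mathcal E(h_t(\rho,\cdot))\dd t=\frac{\varphi(2t_1)}2\le\frac{Ck^2}{M^2}.
\end{equation}

Let $f$ be any function on the vertices. A vertex $v$ of $F$ or of the splitting tree lies within distance $Ck$ of $\rho$, so $f(v)^2\le2f(\rho)^2+Ck\,\mathcal E(f)$. If $v\in\mathcal B$ lies on lane $i$, and $u_i$ is the start of that lane, then $f(v)^2\le2f(u_i)^2+2\ell\,\mathcal E_i(f)$, where $\mathcal E_i$ is the energy on lane $i$. Summing over $\mathcal B$, and using $\sum_i\mathcal E_i\le\mathcal E$ and $\ell\le M$, we get
\[
\sum_{v\in\mathcal B}f(v)^2\le CM\ell\,\big(f(\rho)^2+k\,\mathcal E(f)\big).
\]
With $f=h_t(\rho,\cdot)$, this and~\eqref{ineq_late} give
\[
\int_{t_1}^\infty\sum_{v\in\mathcal B}h_t(\rho,v)^2\dd t\le\frac{Ck^3\ell}{M}=\frac{Ck^3}N\longrightarrow0 .
\]
Together with~\eqref{ineq_early}, this proves~\eqref{eq_goal} and completes the proof of Proposition~\ref{prop:block}.\qed

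\end{document}
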